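\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\pb}{{\mathbf p}}
\newcommand{\qb}{{\mathbf q}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Af}{{\mathfrak A}}
\newcommand{\Bf}{{\mathfrak B}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ein}{Ein}

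\begin{document}

\title{Information measures and a L\'evy--Khintchine formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fisher information is additive for independent observations and cannot be increased by a Markov morphism. We determine all real valued functions with these two properties on smooth, exponentially integrable statistical models over a compact parameter manifold. Neither continuity nor locality is assumed. Every such function is, in a unique way, the sum of an integral of the Fisher metric, a mixture of Kullback--Leibler divergences and a mixture of logarithmic Hellinger transforms, whose exponents are probability measures or are built from L\'evy generators. As a consequence, the Fisher metric provides the only such functions that depend on finitely many canonical tensors at a point.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

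{\em Information geometry}, in the form given to it by Chentsov, studies those features of a family of probability measures which behave well under Markov morphisms of the sample space. The features with the clearest statistical meaning are numbers that say how much an observation reveals about the parameter. The purpose of this article is to find all of them.

For a statistical model $\pb(\xi) = p(\cdot;\xi)\mu$ on a sample space $\Om$, parametrized by a manifold $M$, the classical invariants are the {\em canonical tensors}
\[
\tau^n(v_1, \ldots, v_n) = \int_\Om \p_{v_1} \log p \cdots \p_{v_n} \log p \; d\pb(\xi).
\]
Here $\tau^2 = \g$ is the Fisher metric and $\tau^3$ is the Amari--Chentsov tensor. Chentsov \cite{Chentsov} characterized these two by their invariance under congruent Markov morphisms, and his theorem was extended to arbitrary sample spaces in \cite{AJLS}. Schwachh\"ofer, Ay, Jost and L\^e \cite{SAJL} then proved that the $\tau^n$ generate all congruent families of tensors. These theorems assume that the invariant is a multilinear form in the first derivative of the model at one point. This leaves out the Kullback--Leibler divergence
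\[
\KL(\xi,\eta) = \int_\Om \log \frac{p(\cdot;\xi)}{p(\cdot;\eta)} \; d\pb(\xi),
\]
the R\'enyi divergences, and everything that involves higher derivatives.

We drop all assumptions on the form of the invariant, and keep only two properties which Fisher \cite{Fisher} regarded as basic for an amount of information. Let $M$ be a compact manifold, possibly with boundary. We consider {\em regular} models, that is, models whose log-likelihood is smooth in $\xi$ and has all exponential moments (Definition \ref{def:regular}). A real valued function $\Phi$ of regular models over $M$ is called an {\em information measure} if
\begin{equation} \label{eq:axioms}
\Phi(\pb \otimes \qb) = \Phi(\pb) + \Phi(\qb), \qquad \mbox{and} \qquad \Phi(\qb) \leq \Phi(\pb) \mbox{ whenever } \qb = K_\ast \pb
\end{equation}
for a Markov kernel $K$.

Besides $\g$ and $\KL$, there is a third source of examples. For a distribution $\alpha$ on $M$ with $\alpha(1) = 1$, define the {\em Hellinger transform} and its logarithm by
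\[
H_\alpha(\pb) := \int_\Om \exp \alpha\big(\log p(\omega;\cdot)\big)\; d\mu(\omega), \qquad R_\alpha(\pb) := |\log H_\alpha(\pb)|.
\]
A {\em L\'evy functional at $\xi \in M$} is a distribution of the form
\begin{equation} \label{eq:Levy}
\Ll h = b^i \p_i h(\xi) + \frac12 \Gamma^{ij} \p_i \p_j h(\xi) + \int_{M \setminus \{\xi\}} \big( h(\eta) - h(\xi) - x^i(\eta) \p_i h(\xi) \big)\; \pi(d\eta).
\end{equation}
Here the $x^i \in C^\infty(M)$ are coordinates near $\xi$ with $x^i(\xi) = 0$, the matrix $\Gamma$ is positive semidefinite, and the {\em jump measure} $\pi \geq 0$ integrates the squared distance to $\xi$. We put $\E := \E_- \cup \E_+$, where
\begin{align*}
\E_- & := \{ \mbox{probability measures on $M$ other than Dirac measures} \},\\
\E_+ & := \{ \delta_\xi - \Ll \;:\; \xi \in M, \ \Ll \neq 0 \mbox{ a L\'evy functional at } \xi \},
\end{align*}
and give $\E$ the weak$^\ast$ topology. Fix an embedding $y: M \to \R^N$ and let $w(\alpha) := \big| \alpha(|y|^2) - |\alpha(y)|^2 \big|$. We call a triple $(A, \sigma, \nu)$ {\em admissible} if
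\begin{itemize}
\item $A$ is a finite measure on $M$ with values in the positive semidefinite elements of $\odot^2 TM$,
\item $\sigma \geq 0$ is a measure on $M \times M$ minus the diagonal with $\int |y(\xi) - y(\eta)|^2 d\sigma < \infty$,
\item $\nu \geq 0$ is a Borel measure on $\E$ such that $w$ is $\nu$-essentially bounded and $\int w \, d\nu < \infty$.
\end{itemize}
Our main result reads as follows.

\begin{theorem} \label{Maintheorem}
A real valued function $\Phi$ of regular statistical models over $M$ is an information measure if and only if
\begin{equation} \label{eq:LK}
\Phi(\pb) = \int_M \la \g, dA \ra + \int_{M \times M} \KL(\xi,\eta)\; \sigma(d\xi,d\eta) + \int_\E R_\alpha(\pb)\; \nu(d\alpha)
\end{equation}
for an admissible triple $(A, \sigma, \nu)$. The triple is uniquely determined by $\Phi$.
\end{theorem}

Thus the two axioms alone force an information measure to involve at most two derivatives of the likelihood. They also single out the Fisher metric among the canonical tensors. The higher $\tau^n$ can enter only all together, through the cumulant generating function of the score (Corollary \ref{cor:local}).

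The closest earlier results concern finite parameter sets. For two parameter values, Mu, Pomatto, Strack and Tamuz \cite{MPST} proved that additive monotone divergences are mixtures of R\'enyi divergences. For finitely many values, Farooq, Fritz, Haapasalo and Tomamichel \cite{FFHT} identified the relevant Hellinger transforms and their limits, using Fritz's Vergleichsstellensatz \cite{Fritz}, and Haapasalo \cite{Haapasalo} obtained the integral representation. These works treat bounded likelihood ratios, so that max-divergences and orders ranging over an unbounded set occur as well. Such terms are infinite on some regular models and are therefore absent from (\ref{eq:LK}). For finite $M$, Theorem \ref{Maintheorem} is only a variant of these results. For $\dim M > 0$, as far as we know, no classification was available. The Vergleichsstellensatz does not apply to it directly, since it needs one model whose powers dominate all others. Even among models on finite sample spaces there is none, because the likelihoods of the powers of one such model span a space of countable dimension.

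In a related direction, Bunth and Vrana \cite{BV} met exponents involving measures on a compact index set in their study of relative submajorization. Dowty \cite{Dowty} used independent repetitions to characterize the Fisher metric on exponential families. Under an additional linearity axiom, Pomatto, Strack and Tamuz \cite{PST} characterized combinations of Kullback--Leibler divergences for finite $M$, and Corollary \ref{cor:linear} is the counterpart of this for manifolds.

Our proof does not compare large samples. On Poisson models, $\Phi$ becomes a linear functional on Le Cam's convolution algebra of standard measures. The main observation is that monotonicity makes this functional positive on all multiples of a loss of information by exponentials of {\em signed} measures. This is enough to decompose it into characters.

The article is organized as follows. Section \ref{sec:prelims} sets up the algebra and provides three representation lemmas. In Section \ref{sec:Hellinger} we determine the monotone Hellinger transforms and show that (\ref{eq:LK}) defines an information measure. Section \ref{sec:Poisson} contains the classification on Poisson models. In Section \ref{sec:arb} we pass to arbitrary models and derive the consequences.

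\section{Preliminary results} \label{sec:prelims}

\subsection{Regular models}

We fix $\xi_0 \in M$ and an increasing sequence of $C^k$-norms $\|\cdot\|_k$ on $C^\infty(M)$, with $\|\cdot\|_0$ the supremum norm. We also fix a linear operator which extends smooth functions from $y(M)$ to $\R^N$, with support in a fixed cube, and which is bounded in every $C^k$-norm. Let
\[
\G := \{ h \in C^\infty(M) \;:\; h(\xi_0) = 0 \},
\]
a separable Fr\'echet space.

\begin{definition} \label{def:regular}
A statistical model $\pb(\xi) = p(\cdot;\xi)\mu$ on a standard Borel space $\Om$ is {\em regular} if $p > 0$ is smooth in $\xi$ and the functions $h_\omega := \log p(\omega;\cdot) - \log p(\omega;\xi_0) \in \G$ satisfy
\[
\int_\Om e^{k \|h_\omega\|_k}\; d\pb(\xi_0) < \infty \qquad \mbox{for all $k$}.
\]
The law of $h_\omega$ under $\pb(\xi_0)$ is the {\em standard measure} of the model.
\end{definition}

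All smooth positive models on finite sets are regular. So are Poisson models, and Gaussian models with fixed covariance, whose means depend smoothly on $\xi$.

\subsection{The algebra of standard measures}

Let $\Af$ be the space of signed Borel measures $a$ on $\G$ with
\[
\|a\|_{(k)} := \int_\G e^{k\|h\|_k}\; d|a|(h) < \infty \qquad \mbox{for all $k$},
\]
and let $\Af_+$ be the cone of nonnegative ones. Under convolution, $\Af$ is a complete commutative algebra and its norms are submultiplicative. Hence entire functions may be applied to its elements. We identify real numbers with multiples of the unit $\delta_0$. The {\em total mass}
\[
m: \Af \to C^\infty(M), \qquad m(a)(\xi) := \int_\G e^{h(\xi)}\, da(h),
\]
is a continuous homomorphism, whose kernel we denote by $J$. For a positive smooth function $f$ let
\[
[f] := f(\xi_0)\, \delta_{\log f - \log f(\xi_0)} \in \Af_+.
\]
Then $[fg] = [f][g]$ and $m([f]) = f$, so $m$ is onto.

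The standard measures are exactly the $P \in \Af_+$ with $m(P) = 1$, since such a $P$ belongs to the model $\xi \mapsto e^{h(\xi)} P(dh)$ on $\G$. The product of models corresponds to the product in $\Af$. A model on a finite set has $P = \sum_\omega [p(\omega;\cdot)]$.

For a distribution $\alpha$ with $\alpha(1) = 1$, the map $H_\alpha(a) := \int e^{\alpha(h)} da(h)$ is a continuous character of $\Af$ which extends the Hellinger transform. Note that $H_{\delta_\xi}(a) = m(a)(\xi)$.

\subsection{Markov morphisms}

Let $\K$ be the set of all $D \in \Af$ such that
\[
\int_\G \varphi\big(e^{h(\xi_1)}, \ldots, e^{h(\xi_n)}\big)\; dD(h) \geq 0
\]
for all $n$, all $\xi_i \in M$ and all sublinear $\varphi: \R^n \to \R$. This is a convex cone in $J$, and $\Af_+ \cdot \K \subset \K$. By Jensen's inequality,
\begin{equation} \label{eq:merge}
a - [m(a)] \in \K \qquad \mbox{for $0 \neq a \in \Af_+$}.
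\end{equation}
Applying this to the positive and negative parts of an element of $J$ shows that $J = \K - \K$. We use the classical criterion of Blackwell, Sherman, Stein and Le Cam. It yields a Markov kernel because our models are dominated and live on standard Borel spaces.

\begin{theorem}[see \cite{Torgersen}] \label{thm:BSS}
Let $\pb, \qb$ be regular models with standard measures $P, P'$. Then $\qb = K_\ast \pb$ for some Markov kernel $K$ if and only if $P - P' \in \K$.
\end{theorem}

The next lemma will make a continuity assumption unnecessary.

\begin{lemma} \label{lem:integral}
Let $\lambda$ be a continuous linear functional on $\Af$ with $\lambda \geq 0$ on $\K$. Then $h \mapsto \lambda(\delta_h)$ is continuous, and $\lambda(a) = \int \lambda(\delta_h)\, da(h)$ for all $a \in \Af$.
\end{lemma}

\begin{proof}
Let $|\lambda| \leq C \|\cdot\|_{(k)}$ and $F(f) := \lambda([f])$. This function is homogeneous, subadditive by (\ref{eq:merge}), and locally bounded for $\|\cdot\|_k$. Hence it is continuous for this norm.

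The formula is clear for discrete $a$. Since measures on $\G$ are tight, it suffices to prove it for $a \geq 0$ with compact support. Let $l := k + 2N$ and $\varepsilon > 0$. Split $a$ into finitely many pieces $a_i$, on each of which $e^h = f_i(1+u)$ with a fixed $f_i$ in the compact set $\exp(\operatorname{supp} a)$ and $\|u\|_l \leq \varepsilon$. By (\ref{eq:merge}), as $\varepsilon \to 0$,
\[
\lambda(a) \geq \sum_i F(m(a_i)) \longrightarrow \int F(e^h)\, da(h).
\]

For the opposite inequality, fix $i$. Extend each $u$ to the cube and expand it in a real Fourier series $u = \sum_{j \geq 1} u_j \phi_j$, ordered by frequency. Let $s_j$ be the supremum of $|u_j|$ over the piece, $t_j := 6/(\pi j)^2$ and $\psi_j := s_j \phi_j / t_j$. We have $s_j \leq C \varepsilon j^{-l/N}$, whence $\|\psi_j\|_k \leq C\varepsilon$. By compactness the $s_j$ decrease rapidly, so the $\psi_j$ are bounded in every $C^n$-norm. With $0/0 := 0$,
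\[
f_i (1+u) = \sum_{j, \pm} \frac{t_j}2 \Big(1 \pm \frac{u_j}{s_j}\Big)\; f_i (1 \pm \psi_j)
\]
is a convex combination. Integrating its coefficients against $a_i$ gives a discrete $a_i' \in \Af_+$ with $a_i' - a_i \in \K$. It is a combination of the elements $[f_i(1 \pm \psi_j)]$ with total weight $a_i(\G)$. Therefore $\lambda(a) \leq \sum_i \lambda(a_i')$, and the right hand side tends to $\int F(e^h)\, da(h)$ as well.
\end{proof}

\subsection{Functionals which are positive on exponentials}

We need the following theorem of Krivine \cite{Krivine}, see also \cite[Theorem 5.4.4]{Marshall}. Let $T$ be a subset of a commutative unital real algebra which contains $[0,\infty)$ and is closed under sums and products. Suppose that for each $x$ in the algebra, $n - x \in T$ for some $n \in {\mathbb N}$. If $\chi(x) > 0$ for all real characters $\chi$ which are nonnegative on $T$, then $x \in T$.

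\begin{lemma} \label{lem:Krivine}
Let $\lambda$ be a linear functional on a commutative unital real Banach algebra $\Bf$ with $\lambda(e^x) \geq 0$ for all $x \in \Bf$. Then $\lambda$ is integration against a unique finite positive Radon measure on the compact space of real characters of $\Bf$.
\end{lemma}

\begin{proof}
Let $T$ be the set of finite sums of exponentials. For $n > \|x\|$, the logarithmic series shows that $n - x$ is an exponential, so Krivine's theorem applies. If $\chi(x) \geq 0$ for all real characters, then $x + \varepsilon \in T$ for all $\varepsilon > 0$, and so $\lambda(x) \geq 0$. The claim now follows from the theorems of Stone--Weierstrass and Riesz.
\end{proof}

\subsection{Positive cocycles}

For $u \in C^\infty(M)$ we write $\delta u(\xi,\eta) := u(\eta) - u(\xi)$. By a {\em positive cocycle} we mean a continuous symmetric bilinear map $Q$ from $C^\infty(M)$ to the finite signed measures on $M$ such that $Q(u,u) \geq 0$, $Q(1,u) = 0$, and
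\begin{equation} \label{eq:cocycle}
Q(uz,v) - u\, Q(z,v) \quad \mbox{is symmetric in $u$ and $v$}.
\end{equation}
The following is a formula of Beurling--Deny type. Its proof uses the bimodule construction of Cipriani and Sauvageot \cite{CS}.

\begin{lemma} \label{lem:cocycle}
For a positive cocycle $Q$ there are unique $A$ and $\sigma$, as in the definition of an admissible triple, such that for all $f, u, v \in C^\infty(M)$
\[
\int f\, dQ(u,v) = 2\int f\, \la du\, dv, dA \ra + \int f(\xi)\, \delta u\, \delta v\; d\sigma.
\]
\end{lemma}

\begin{proof}
The span of the functions $f(\xi)\delta u$ on $M \times M$ is isomorphic to $C^\infty(M) \otimes (C^\infty(M)/\R)$. We equip it with the form $( f \delta u, g \delta v ) := \int fg\, dQ(u,v)$. This is positive semidefinite, because each matrix of measures $Q(u_i,u_j)$ is. Multiplication by $z(\xi)$ is a symmetric operator. So is multiplication by $z(\eta)$, by (\ref{eq:cocycle}) and the identity
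\begin{equation} \label{eq:Leibniz}
z(\eta)\, \delta u = \delta(uz) - u(\xi)\, \delta z.
\end{equation}
Both operators have norm at most $\|z\|_0$, since $c \pm z$ is a square in $C^\infty(M)$ for $c > \|z\|_0$. They commute, so the Hilbert space completion carries a spectral measure $E$ on $M \times M$. The measure $\mu_{u,v} := (E(\cdot)\delta u, \delta v)$ has first marginal $Q(u,v)$.

Multiplying the vector $\delta u$ by the function $\delta y^i$ gives the same result as multiplying the vector $\delta y^i$ by the function $\delta u$. Hence
\[
|\delta y|^2 \mu_{u,v} = \delta u\, \delta v \sum_i \mu_{y^i,y^i}.
\]
So, off the diagonal $\Delta$, we have $\mu_{u,v} = \delta u\, \delta v\; \sigma$ with $\sigma := |\delta y|^{-2} \sum_i \mu_{y^i,y^i}$.

By (\ref{eq:Leibniz}), the continuous map $u \mapsto E(\Delta)\delta u$ is a derivation. It therefore sends $\phi \circ y$ to $\sum_i (\p_i\phi \circ y) E(\Delta) \delta y^i$, first for polynomials $\phi$ and then for all smooth $\phi$. Thus $\mu_{u,v}|_\Delta = 2\la du\, dv, A \ra$ with $2A^{ij} := \mu_{y^i,y^j}|_\Delta$. Taking $\phi$ which vanish on $y(M)$ shows that $A$ has values in $\odot^2 TM$.

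Finally, choosing $f$ and $u = v$ with disjoint supports determines $\sigma$, and then $A$ is determined as well.
\end{proof}

\section{Monotone Hellinger transforms} \label{sec:Hellinger}

For a distribution $\alpha$ with $\alpha(1) = 1$, put
\[
F_\alpha(f) := H_\alpha([f]) = \exp \alpha(\log f), \qquad \Var_\alpha(h) := \alpha(h^2) - \alpha(h)^2.
\]
Then $w(\alpha) = |\sum_i \Var_\alpha(y^i)|$. The function $F_\alpha$ is homogeneous of degree one, and
\begin{equation} \label{eq:Hessian}
\frac{d^2}{dt^2}\Big|_{t=0} F_\alpha(f + tu) = - F_\alpha(f) \Var_\alpha(u/f).
\end{equation}
For $\alpha = \delta_\xi - \Ll$ with $\Ll$ as in (\ref{eq:Levy}), we have
\begin{equation} \label{eq:Var}
-\Var_\alpha(h) = \Gamma(dh,dh) + \int (h(\eta) - h(\xi))^2\, \pi(d\eta) + (\Ll h)^2.
\end{equation}
From now on we identify $M$ with the set of Dirac measures.

\begin{proposition} \label{prop:exponents}
$F_\alpha$ is concave if and only if $\alpha \in \E_- \cup M$, and convex if and only if $\alpha \in \E_+ \cup M$. It is additive if and only if $\alpha \in M$.
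\end{proposition}

\begin{proof}
By (\ref{eq:Hessian}), concavity means $\Var_\alpha \geq 0$. In this case $\alpha$ is nonnegative on squares, hence a probability measure, and the converse is clear. If $\Var_\alpha = 0$, this measure is a Dirac measure. By (\ref{eq:Var}), $F_\alpha$ is convex for $\alpha \in \E_+$.

It remains to consider an $\alpha$ with $\Var_\alpha \leq 0$. We first find a point $\xi$ such that
\begin{equation} \label{eq:point}
\alpha(h^2) \leq 0 \qquad \mbox{whenever $h(\xi) = 0$}.
\end{equation}
This step is modelled on the existence of common eigenvectors for commuting unitaries in spaces with indefinite metric \cite{Naimark}.

Call $\phi$ {\em timelike} if $\alpha(\phi^2) > 0$. The bilinear form $\alpha(\phi\psi)$ is nonpositive on the hyperplane $\ker \alpha$, so no two timelike functions are orthogonal. Every partition of unity $1 = \sum \phi_j^2$ contains a timelike $\phi_j$. By compactness there is a point $\xi$ each of whose neighborhoods contains the support of a timelike function. Hence no function vanishing near $\xi$ is timelike.

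Let $h(\xi) = 0$, and let $n$ exceed the order $k$ of $\alpha$. The elements of $h^n C^\infty(M)$ are $C^k$-limits of functions vanishing near $\xi$, so they are not timelike. The timelike functions form the open convex cone $\{\phi : \alpha(\phi) > (-\Var_\alpha \phi)^{1/2}\}$ together with its negative. By the Hahn--Banach theorem, there is a linear functional $\beta \neq 0$ which vanishes on $h^n C^\infty(M)$ and on no timelike function.

Extend $\alpha$ and $\beta$ to complex valued functions. Then $\alpha(|\phi|^2) \leq 0$ on $\ker \beta$, and hence also on the kernel of
\[
\beta_t(\phi) := \beta(e^{ith}\phi) = \sum_{j < n} \frac{(it)^j}{j!}\, \beta(h^j \phi), \qquad t \in \R.
\]
Let $j$ be maximal such that $\beta(h^j \psi) \neq 0$ for some $\psi$. Then $\beta_t(\psi)$ has degree $j$ in $t$, whereas $\beta_t(h)$ has smaller degree. So the functions $h - (\beta_t(h)/\beta_t(\psi))\, \psi \in \ker \beta_t$ tend to $h$ as $t \to \infty$. This proves (\ref{eq:point}).

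Now let $\Ll := \delta_\xi - \alpha$. By (\ref{eq:point}), $Q(u,v) := \Ll\big((u - u(\xi))(v - v(\xi))\big)\, \delta_\xi$ is a positive cocycle. Lemma \ref{lem:cocycle} gives $\Gamma$ and $\pi$ with $\Ll(uv) = \Gamma(du,dv) + \int uv\, d\pi$ whenever $u(\xi) = v(\xi) = 0$. For any $h$, the function $h - h(\xi) - x^i \p_i h(\xi)$ is a finite sum of such products $uv$. This gives (\ref{eq:Levy}) with $b^i = \Ll x^i$. We have here recovered the pointwise form of Courr\`ege's theorem \cite{Courrege}.
\end{proof}

\begin{lemma} \label{lem:estimate}
Let $W > 0$. For every standard measure $P$ there is a constant $C$ with
\[
R_\alpha(P) \leq C\, w(\alpha) \qquad \mbox{for all $\alpha \in \E$ with $w(\alpha) \leq W$}.
\]
Moreover, there are a standard measure $P_W$ and $c > 0$ such that $|H_\alpha(P_W) - 1| \geq c\, w(\alpha) > 0$ for all these $\alpha$.
\end{lemma}

\begin{proof}
We claim that, with $C$ depending on $W$,
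\begin{equation} \label{eq:bounds}
|\alpha(h)| \leq C \|h\|_2, \qquad |\Var_\alpha(h)| \leq C\, w(\alpha) \|h\|_2^2.
\end{equation}
For a probability measure this follows from $2\Var_\alpha(h) = \iint (\delta h)^2 d\alpha\, d\alpha$. For $\alpha = \delta_\xi - \Ll$, the first two terms in (\ref{eq:Var}) are at most $C w \|h\|_1^2$. Applying Taylor's formula at $y(\xi)$ to the extension of $h$, and using (\ref{eq:Var}) for the $y^i$, gives $|\Ll h| \leq C(\sqrt w + w)\|h\|_2$. This proves (\ref{eq:bounds}). It also shows that $w > 0$ on $\E$.

By (\ref{eq:Hessian}), for $u > -1$,
\begin{equation} \label{eq:Taylor}
F_\alpha(1+u) - 1 - \alpha(u) = - \int_0^1 (1-t)\, F_\alpha(1+tu)\, \Var_\alpha\Big(\frac u{1+tu}\Big)\, dt.
\end{equation}
For $u = e^h - 1$, the right hand side is bounded by $C w\, e^{C\|h\|_2}$. Integrating against $P$ and using $m(P) = 1$ gives $|H_\alpha(P) - 1| \leq Cw$. Since $H_\alpha(P) \geq \int e^{-\|h\|_0} dP$ on $\E_-$ and $H_\alpha(P) \geq 1$ on $\E_+$, the first claim follows.

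For the second, let $P_W := \frac1{2N} \sum_{i,\pm} [1 \pm \varepsilon y^i]$. The function $|\Var_\alpha|^{1/2}$ is a seminorm, so (\ref{eq:bounds}) gives
\[
\Big|\Var_\alpha\Big(\frac{y^i}{1 \pm t\varepsilon y^i}\Big)\Big|^{1/2} \geq |\Var_\alpha(y^i)|^{1/2} - C \varepsilon \sqrt w.
\]
All variances have the same sign, and $|\Var_\alpha(y^i)| \geq w/N$ for some $i$. So for small $\varepsilon$ the claim follows from (\ref{eq:Taylor}).
\end{proof}

\begin{proposition} \label{prop:s}
For every admissible triple, (\ref{eq:LK}) defines an information measure.
\end{proposition}

\begin{proof}
It is classical that $\g$ and $\KL$ satisfy (\ref{eq:axioms}). If $\qb = K_\ast \pb$, then the likelihood ratio $e^h$ of $\qb$ is a conditional expectation of that of $\pb$. By Jensen's inequality and Proposition \ref{prop:exponents}, we get $1 \leq H_\alpha(\qb) \leq H_\alpha(\pb)$ on $\E_+$ and $1 \geq H_\alpha(\qb) \geq H_\alpha(\pb)$ on $\E_-$. As $H_\alpha$ is multiplicative, $R_\alpha$ satisfies (\ref{eq:axioms}). The integrals converge by Lemma \ref{lem:estimate} and because
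\[
\KL(\xi,\eta) = \int e^{h(\xi)} (e^{\delta h} - 1 - \delta h)\, dP(h) \leq C |\delta y|^2. \qedhere
\]
\end{proof}

\section{Information measures on Poisson models} \label{sec:Poisson}

In this section $\Phi$ is an arbitrary information measure. By Theorem \ref{thm:BSS} it depends only on the standard measure. We extend it to $\Af_+ \setminus \{0\}$ by $\Phi(a) := \Phi(a\, [1/m(a)])$. Then
\begin{equation} \label{eq:rules}
\Phi(ab) = \Phi(a) + \Phi(b), \qquad \Phi([f]) = 0, \qquad \Phi(a) \geq \Phi(b) \ \mbox{ if } a - b \in \K.
\end{equation}
In particular, $\Phi \geq 0$ by (\ref{eq:merge}). For $B \in \Af_+$, the normalization of $e^B$ is the standard measure of the Poisson process with intensity $e^{h(\xi)}B(dh)$. The function
\[
\Lambda(B) := \Phi(e^B)
\]
is additive and nonnegative on $\Af_+$. It therefore extends to a positive linear functional $\Lambda$ on $\Af$, which the following theorem describes.

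\begin{theorem}[Classification on Poisson models] \label{thm:Poisson}
There is a unique admissible triple $(A,\sigma,\nu)$ such that, for every standard measure $P$ and every $c \in \Af$,
\begin{equation} \label{eq:Poisson}
\Lambda\big(c\,(P-1)\big) = \int_M m(c)\, d\rho_P + \int_\E H_\alpha(c)\, |H_\alpha(P) - 1|\; \nu(d\alpha),
\end{equation}
where
\[
\rho_P(d\xi) := \la \g, A(d\xi) \ra + \int_{\eta \in M} \KL(\xi,\eta)\, \sigma(d\xi,d\eta)
\]
is formed with the Fisher metric and the divergence of $P$.
\end{theorem}

We prove it in a sequence of lemmas.

\begin{lemma} \label{lem:continuous}
There are $C$ and $k \geq 1$ with $|\Lambda(a)| \leq C \|a\|_{(k)}$ for all $a \in \Af$.
\end{lemma}

\begin{proof}
Otherwise there are $a_k \in \Af_+$ with $\|a_k\|_{(k)} \leq 2^{-k}$ and $\Lambda(a_k) \geq k$. Their sum $a$ lies in $\Af_+$, and $\Lambda(a) \geq k$ for all $k$, which is absurd.
\end{proof}

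Next we enlarge the domain of $\Phi$ once more. Let
\[
\T := \{ x \in \Af \;:\; e^B x \in \Af_+ \mbox{ for some } B \in \Af_+ \}.
\]
This set contains $\Af_+$ and is closed under sums and products. If $|X| \leq B$ as measures, then $e^B e^X = e^{B+X} \in \Af_+$. So $\T$ contains every exponential. It also contains every integral $\int_0^1 e^{X_t} dt$ over a continuous family whose variations $|X_t|$ have a common bound in $\Af_+$.

\begin{lemma} \label{lem:positive}
$\Phi$ extends to $\T \setminus \{0\}$ in such a way that $\Phi(xx') = \Phi(x) + \Phi(x')$, $\Phi(e^X) = \Lambda(X)$, and
\begin{equation} \label{eq:monotone}
\Phi(x) \geq \Phi(x') \qquad \mbox{whenever $x - x' = cD$ with $c \in \T$ and $D \in \K$}.
\end{equation}
Moreover, $\Lambda(cD) \geq 0$ for all $c \in \T$ and $D \in \K$.
\end{lemma}

\begin{proof}
Put $\Phi(x) := \Phi(e^B x) - \Lambda(B)$, where $e^B x \in \Af_+$. By (\ref{eq:rules}) this is independent of $B$ and has the first two properties. For (\ref{eq:monotone}), choose one $B$ which works for $x$, $x'$ and $c$. Then $e^B x - e^B x' = (e^B c) D \in \K$, and (\ref{eq:rules}) applies.

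Finally, for $X := cD$ we have
\[
e^X - 1 = \Big( c \int_0^1 e^{tX} dt \Big) D,
\]
and the first factor lies in $\T$. Hence $\Lambda(X) = \Phi(e^X) \geq \Phi(1) = 0$.
\end{proof}

With $k$ from Lemma \ref{lem:continuous}, let $Z$ be the set of distributions $\alpha$ with $\alpha(1) = 1$ and $|\alpha(h)| \leq k\|h\|_k$ on $\G$. It is compact and metrizable in the weak$^\ast$ topology and contains $M$, and $w$ is bounded on it. For $a \in \Af$ we write $\hat a$ for the continuous function $\alpha \mapsto H_\alpha(a)$ on $Z$. These functions are dense in $C(Z)$ by the Stone--Weierstrass theorem.

\begin{lemma} \label{lem:spectral}
For each $D \in \K$ there is a unique finite positive measure $\nu_D$ on $Z$ such that
\[
\Lambda(cD) = \int_Z \hat c\; d\nu_D \qquad \mbox{for all $c \in \Af$}.
\]
\end{lemma}

\begin{proof}
Let $\Bf$ be the completion of the finitely supported measures on $\G$ in the norm $\|\cdot\|_{(k)}$. The functional $c \mapsto \Lambda(cD)$ extends continuously to this Banach algebra. It is nonnegative on exponentials by Lemma \ref{lem:positive} and density.

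A real character $\chi$ of $\Bf$ has norm one and satisfies $\chi(\delta_h) = \chi(\delta_{h/2})^2 > 0$. So $h \mapsto \log \chi(\delta_h)$ is additive and bounded by $k\|h\|_k$, hence linear. Thus the real characters are exactly the $H_\alpha$ with $\alpha \in Z$, and Lemma \ref{lem:Krivine} gives the formula for $c = \delta_h$.

Since $\Lambda \geq 0$ on $\K$, Lemma \ref{lem:integral} and Fubini's theorem give $\Lambda(cD) = \int \Lambda(\delta_h D)\, dc(h)$. This extends the formula to all $c$.
\end{proof}

\begin{lemma} \label{lem:nu}
There is a measure $\nu$ on $\E \cap Z$ with $\int w\, d\nu < \infty$ such that
\[
\nu_D = \nu_D|_M + |\hat D|\, \nu \qquad \mbox{for all $D \in \K$}.
\]
\end{lemma}

\begin{proof}
Computing $\Lambda(cDD')$ in two ways yields
\begin{equation} \label{eq:swap}
\hat D'\, \nu_D = \hat D\, \nu_{D'} \qquad \mbox{for all $D, D' \in \K$}.
\end{equation}
Let $\alpha$ lie in the support of $\nu_D$. If $\hat D(\alpha) > 0$, then (\ref{eq:swap}) shows that $\hat D'(\alpha) \geq 0$ for all $D' \in \K$. Taking $D' = [f] + [g] - [f+g]$, we see that $F_\alpha$ is convex. In the same way $F_\alpha$ is concave if $\hat D(\alpha) < 0$. The restriction of $\nu_D$ to $\{\hat D = 0\}$ is annihilated by every $\hat D'$, so $F_\alpha$ is additive on its support. By Proposition \ref{prop:exponents}, $\nu_D$ is concentrated on $\E \cup M$.

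Choose $W > 0$ with $w \leq W$ on $Z$, and let $D_0 := P_W - 1 \in \K$ with $P_W$ from Lemma \ref{lem:estimate}. Then $|\hat D_0| \geq cw > 0$ on $\E \cap Z$. By (\ref{eq:swap}) and the positivity of $\nu_D$, the measure $\nu := |\hat D_0|^{-1} \nu_{D_0}|_\E$ has the required properties.
\end{proof}

It remains to understand the part of $\nu_D$ which sits on $M$. This is where the Fisher metric appears.

\begin{lemma} \label{lem:rho}
There are $A$ and $\sigma$, as in the definition of an admissible triple, such that $\nu_{P-1}|_M = \rho_P$ for all standard measures $P$.
\end{lemma}

\begin{proof}
The map $D \mapsto \nu_D|_M$ extends to a linear map $\rho$ from $J = \K - \K$ to the signed measures on $M$. As $\nu_{cD} = \hat c\, \nu_D$ for $c \in \Af_+$, we have
\begin{equation} \label{eq:module}
\rho(cX) = m(c)\, \rho(X) \qquad \mbox{for $c \in \Af$, $X \in J$}.
\end{equation}
In particular, $\rho$ vanishes on products of two elements of $J$. If $0 \neq X \in J$ has positive and negative parts $X_\pm$, then these have the same mass $f$, and
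\[
\|\rho(X)\| \leq \Lambda(X_+ - [f]) + \Lambda(X_- - [f]) \leq \Lambda(|X|) \leq C \|X\|_{(k)}.
\]

We first extend $\rho$ to $\Af$, by putting
\[
\bar\rho(U) := \rho\big( e^U\, [e^{-m(U)}] - 1 \big).
\]
Since $\rho$ vanishes on products, $\bar\rho$ is additive and agrees with $\rho$ on $J$. It is bounded on a neighborhood of $0$, hence continuous and linear. Also $\bar\rho(1) = 0$.

For $u, v \in C^\infty(M)$ choose $U, V \in \Af$ with $m(U) = u$ and $m(V) = v$, and set
\[
Q(u,v) := \bar\rho(UV) - u\, \bar\rho(V) - v\, \bar\rho(U).
\]
By (\ref{eq:module}) this does not depend on the choice of $U$ and $V$. It is symmetric and bilinear, vanishes on constants, and satisfies (\ref{eq:cocycle}). It is continuous, because for small $u$ we may take $U = [1+u] - 1$.

Next we recover $\bar\rho$ from $Q$. Let $f > 0$ and $m(U) = \log f$. By (\ref{eq:module}),
\[
f \bar\rho(U) = \rho(e^U - [f]) = \bar\rho(e^U) - \bar\rho([f]).
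\]
On the other hand, the definition of $Q$ gives
\[
\frac d{dt} \Big( f^{-t} \bar\rho(e^{tU}) \Big) = \bar\rho(U) + f^{-t}\, Q(\log f, f^t).
\]
Integrating over $[0,1]$ and comparing, we obtain
\begin{equation} \label{eq:recover}
\bar\rho([f]) = \int_0^1 f^{1-t}\, Q(\log f, f^t)\; dt.
\end{equation}
For small $s$ it follows that
\[
0 \leq \rho\big([1+su] + [1-su] - 2\big) = s^2 Q(u,u) + O(s^3).
\]
So $Q$ is a positive cocycle. With $A$ and $\sigma$ from Lemma \ref{lem:cocycle}, equation (\ref{eq:recover}) becomes
\[
\bar\rho(\delta_h)(d\xi) = e^{h(\xi)} \Big( \la dh\, dh, A(d\xi) \ra + \int_{\eta \in M} (e^{\delta h} - 1 - \delta h)\, \sigma(d\xi,d\eta) \Big).
\]

Finally, for continuous $\phi \geq 0$ on $M$, Lemma \ref{lem:integral} applies to $a \mapsto \int \phi\, d\bar\rho(a)$. Therefore $\rho(P-1) = \bar\rho(P) = \int \bar\rho(\delta_h)\, dP(h) = \rho_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
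Existence follows from Lemmas \ref{lem:spectral}, \ref{lem:nu} and \ref{lem:rho} with $D = P - 1$.

Suppose that two admissible triples satisfy (\ref{eq:Poisson}). By (\ref{eq:bounds}), their measures $\nu$ live in a common compact set of distributions. The Stone--Weierstrass theorem then shows that they give the same measures $\rho_P$ and $|\hat P - 1|\nu$ for every $P$. The choice $P = P_W$ determines $\nu$. For $P = \frac12([1+su] + [1-su])$, the measure $2s^{-2}\rho_P$ tends, as $s \to 0$, to the cocycle $Q(u,u)$ defined by $A$ and $\sigma$. By Lemma \ref{lem:cocycle}, this determines $A$ and $\sigma$.
\end{proof}

\section{Information measures on arbitrary models} \label{sec:arb}

If a standard measure $P$ had a logarithm in $\Af$, we would have $\Phi(P) = \Lambda(\log P)$. In general $P$ is not even invertible. We therefore approximate the logarithm by entire functions, and control the error by monotonicity. Let
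\begin{equation} \label{eq:Ein}
\Ein(z) := \int_0^1 \frac{1 - e^{-sz}}s\, ds = z \int_0^1\!\!\int_0^1 e^{-ss'z}\, ds\, ds',
\end{equation}
and for $r > 0$ put
\[
u_r(z) := \Ein(rz) - \Ein(r) = \int_1^z \frac{1 - e^{-rs}}s\, ds.
\]

\begin{lemma} \label{lem:log}
Let $\Phi$ be an information measure and $P$ a standard measure. Then $\Phi(P) \geq \Lambda(u_r(P))$ for all $r > 0$. If $P$ has an atom at $0 \in \G$, then $\Phi(P) = \lim_{r \to \infty} \Lambda(u_r(P))$.
\end{lemma}

\begin{proof}
Let $Y := P e^{-u_r(P)} \in \T$, so that $\Phi(Y) = \Phi(P) - \Lambda(u_r(P))$. The entire function $G(z) := z e^{-\Ein(z)}$ has derivative $e^{-\Ein(z) - z}$. With $D := P - 1 \in \K$ and $P_t := 1 - t + tP$, we therefore have
\[
Y = \frac{G(rP)}{G(r)} = 1 + cD, \qquad c := \frac r{G(r)} \int_0^1 e^{-\Ein(rP_t) - rP_t}\, dt.
\]
For an entire function $\sum c_n z^n$, the variation of $\sum c_n P_t^n$ is at most $\sum |c_n| (1+P)^n$ for all $t \in [0,1]$. So $c \in \T$, and (\ref{eq:monotone}) gives $\Phi(Y) \geq 0$.

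Now let $\varepsilon := P(\{0\}) > 0$. Then $P_t - \varepsilon \in \Af_+$. By (\ref{eq:Ein}), the elements $x_t := \Ein(rP_t) + r(P_t - \varepsilon)$ satisfy $e^{r(1+P)} x_t \in \Af_+$. Put $\kappa := r e^{-r\varepsilon}/G(r)$. Then
\[
\kappa - c = \kappa \int_0^1 (1 - e^{-x_t})\, dt = \kappa \int_0^1\!\!\int_0^1 x_t\, e^{-s x_t}\, ds\, dt \;\in\; \T.
\]
Since $G$ is increasing, $\kappa \to 0$ as $r \to \infty$. Once $\kappa \leq 1/3$, we have $e^{2\kappa t D} = e^{-2\kappa t} e^{2\kappa t P} \geq \frac12$ as measures, for all $t \in [0,1]$. Thus in
\[
e^{2\kappa D} - Y = \Big( \kappa \int_0^1 \big(2e^{2\kappa t D} - 1\big)\, dt + (\kappa - c) \Big) D
\]
the first factor lies in $\T$. By (\ref{eq:monotone}), $\Phi(Y) \leq 2\kappa \Lambda(D)$, which tends to $0$.
\end{proof}

We can now prove the classification.

\begin{proof}[Proof of Theorem \ref{Maintheorem}]
One direction is Proposition \ref{prop:s}. For the other, let $\Phi$ be an information measure. Take the triple from Theorem \ref{thm:Poisson}, and let $\Psi$ be the right hand side of (\ref{eq:LK}). Apply (\ref{eq:Poisson}) with $c$ the value at $P$ of the entire function $u_r(z)/(z-1)$. This gives
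\[
\Lambda(u_r(P)) = (1 - e^{-r})\, \rho_P(M) + \int_\E \big|u_r(H_\alpha(P))\big|\; \nu(d\alpha).
\]
By monotone convergence, this tends to $\Psi(P)$ as $r \to \infty$. So Lemma \ref{lem:log} shows that $\Phi(P) \geq \Psi(P)$, with equality if $P$ has an atom at $0$.

For general $P$, choose a compact set $S \subset \G$ with $P(S) > 0$. For small $\varepsilon \geq 0$, define the standard measure
\[
P^\varepsilon := P|_{\G \setminus S} + \int_S \big( [e^h - \varepsilon] + \varepsilon \big)\; dP(h).
\]
It has an atom at $0$ if $\varepsilon > 0$. Moreover $P^0 = P$, and $P^{\varepsilon'} - P^\varepsilon \in \K$ for $\varepsilon' \geq \varepsilon$. The quantities $\g$, $\KL$ and $R_\alpha$ of $P^\varepsilon$ decrease pointwise to those of $P$ as $\varepsilon \to 0$. Hence
\[
\Phi(P) \leq \Phi(P^\varepsilon) = \Psi(P^\varepsilon) \longrightarrow \Psi(P),
\]
which proves (\ref{eq:LK}).

For uniqueness, suppose that $\Phi$ is given by (\ref{eq:LK}) with some admissible triple. For $B \in \Af_+$, the standard measure $e^B [e^{-m(B)}]$ has
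\begin{equation} \label{eq:Poisson-values}
\g = \int e^h\, dh\, dh\; dB, \qquad \KL = \int e^{h(\xi)} (e^{\delta h} - 1 - \delta h)\, dB, \qquad \log H_\alpha = H_\alpha(B) - \alpha(m(B)).
\end{equation}
Let $c \in \Af_+$, and subtract the values for $B = c$ from those for $B = cP$. Since $m(P) = 1$, the differences are $m(c)\g$, $m(c)(\xi)\KL$ and $H_\alpha(c)(H_\alpha(P) - 1)$, where $\g$ and $\KL$ now refer to $P$. So the triple satisfies (\ref{eq:Poisson}), and it is unique by Theorem \ref{thm:Poisson}.
\end{proof}

We conclude with two special cases. The first describes the information measures which are attached to a single point of $M$.

\begin{corollary}[A nonlinear Chentsov theorem] \label{cor:local}
Let $\Phi$ be an information measure and $\xi \in M$.
\begin{enumerate}
\item $\Phi$ depends only on the germ of the model at $\xi$ if and only if $A$ is concentrated at $\xi$, $\sigma = 0$, and $\nu$ is concentrated on the exponents $\delta_\xi - \Ll$ with vanishing jump measure.
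\item $\Phi$ is a function of the canonical tensors at $\xi$ if and only if
\[
\Phi(\pb) = \la \g_\xi, A \ra + \int_{T_\xi M \setminus \{0\}} \log\Big( 1 + \sum_{n \geq 2} \frac{\tau^n(v, \ldots, v)}{n!} \Big)\; \nu(dv),
\]
where $A \in \odot^2 T_\xi M$ is positive semidefinite, and $\nu \geq 0$ has bounded support and satisfies $\int |v|^2 d\nu < \infty$.
\item $\Phi$ is a function of finitely many canonical tensors at $\xi$ if and only if $\Phi = \la \g_\xi, A \ra$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are clearly sufficient. Conversely, let $|u| < 1$, where $u$ vanishes near $\xi$ in case (1), and $u$ and $du$ vanish at $\xi$ in case (2). Then $\Phi$ takes the same value on $\frac12([1+u] + [1-u])$ as on a constant model, namely $0$. All terms in (\ref{eq:LK}) are nonnegative. Using (\ref{eq:Taylor}) for the last one, we get
\[
\la du\, du, A \ra = 0, \qquad \delta u = 0 \ \mbox{ $\sigma$-a.e.}, \qquad \Var_\alpha(u) = 0 \ \mbox{ $\nu$-a.e.}
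\]
Let $u$ run through a countable dense set of such functions. These separate the points of $M$, and their differentials span the cotangent space at each point other than $\xi$. So $A$ is concentrated at $\xi$, $\sigma = 0$ and $\nu(\E_-) = 0$. By (\ref{eq:Var}), $\nu$-almost every exponent is based at $\xi$ and has $\pi = 0$. This proves (1).

In case (2), the term $(\Ll u)^2$ in (\ref{eq:Var}) also forces $\Gamma = 0$. So $\alpha = \delta_\xi + \p_v$, and $H_\alpha(\pb) = \int e^{\p_v \log p}\, d\pb(\xi)$ is the stated series.

For (3), consider the Poisson model of a finitely supported $B \in \Af_+$. Let $\beta$ be the image of $e^{h(\xi)}B(dh)$ under $h \mapsto d_\xi h$. This is an arbitrary finitely supported measure on $T^\ast_\xi M$, and its moments of order $n \geq 2$ are the cumulants of the score. By (2) and (\ref{eq:Poisson-values}), the value of $\Phi$ is $\int \varphi\, d\beta$ with
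\[
\varphi(s) := \la s^2, A \ra + \int \big( e^{s(v)} - 1 - s(v) \big)\, \nu(dv).
\]
If this value depends only on finitely many moments of $\beta$, then $\varphi$ is a polynomial. But for $\nu \neq 0$, $\varphi$ grows exponentially along some ray.
\end{proof}

The standard measure $1 - t + tP$ describes the experiment $P$ carried out only with probability $t$.

\begin{corollary}[Linear information measures] \label{cor:linear}
An information measure satisfies $\Phi(1 - t + tP) = t\, \Phi(P)$ for all $P$ and all $t \in [0,1]$ if and only if
\[
\Phi(\pb) = \int_M \la \g, dA \ra + \int_{M \times M} \KL(\xi,\eta)\; \sigma(d\xi,d\eta).
\]
\end{corollary}

\begin{proof}
The Fisher metric and the divergence of $1 - t + tP$ are linear in $t$. The third derivative at $t = 0$ of the last term in (\ref{eq:LK}) is $2\int |H_\alpha(P) - 1|^3 d\nu$. For $P = P_W$ with $W$ large, this vanishes only if $\nu = 0$.
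\end{proof}

The class in part (1) of Corollary \ref{cor:local} is strictly larger than that in part (2). For instance, if $M$ is an interval and $t > 0$, the exponent $\delta_\xi - t\, \p^2$ gives
\[
\Phi_t(\pb) = \log \int_\Om \exp\big( -t\, \p^2 \log p \big)\; d\pb(\xi),
\]
the cumulant generating function of the observed information. Consider the Gaussian model on $\R^n$ with unit covariance whose mean is a curve $\gamma(\xi)$ of unit speed. Its canonical tensors do not depend on $\gamma$, whereas $\Phi_t = t + \frac12 t^2 |\gamma''(\xi)|^2$. Thus these information measures detect the curvature of the model, which no canonical tensor does.

\end{document}
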